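\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\p}{\mathcal P}
\newcommand{\case}[1]{\medskip\noindent\textbf{\underline{#1}:}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Alternating groups as powers of arbitrary conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kishnani, Kundu and Mishra determined the largest $n$ for which every element of $A_n$ is a product of $k$ cycles of length $l$. We solve this problem exactly, for both cosets of $A_n$, when the $k$ cycles have arbitrary lengths $l_1,\dots,l_k\geq 3$. We also solve it for the $k$-th power, $k\geq 3$, of any class whose non-trivial cycles have equal length, and so for all classes of elements of prime order. For an arbitrary class of $A_n$ we show that the covering number is $n/\rho$ up to an absolute additive constant, where $\rho$ is given by explicit linear programs in the cycle type. When the support is large, at most two consecutive values remain possible outside a range in which the covering number was known to be at most four.
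\end{abstract}

\maketitle

\section{Introduction}

A basic question about a non-trivial conjugacy class $C$ of a finite non-abelian simple group $G$ is to find its covering number $cn(C)$, the least $k$ with $C^k=G$. Liebeck and Shalev \cite{ls} determined it up to a multiplicative constant. For alternating groups, Brenner \cite{br} and Dvir \cite{dv} proved general upper bounds, but exact values are known only for special families of classes.

The best understood family is that of cycles. Suppose that $k$ is even or $l$ is odd, and write $n(k,l)$ for the largest $n$ such that the products of $k$ cycles of length $l$ exhaust $A_n$. Bertram \cite{be} computed $n(2,l)$, and Bertram and Herzog \cite{bh} computed $n(3,l)$ and $n(4,l)$. Herzog, Kaplan and Lev \cite{hgl} conjectured that $n(k,l)$ is $\lfloor 2kl/3\rfloor$ or $\lfloor 2kl/3\rfloor+1$ for $l\geq3$. Kishnani, Kundu and Mishra \cite{kkm1,kkm2} completed the determination of $n(k,l)$ and disproved the conjecture. Beyond cycles, Moran \cite{mo} described the cubes of classes of involutions. Recently Smolensky \cite{sm} proved that for each \emph{fixed} cycle type the diameter of the corresponding Cayley graph is eventually linear in $n$ on residue classes. His slope comes from linear programs over finite sets of words whose existence is given by Dickson's lemma. His threshold for $n$ and his additive constants depend on the cycle type.

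\medskip

In this article we extend the main theorem of \cite{kkm2} to cycles of different lengths and to arbitrary classes. A \emph{type} is a finite multiset $\lambda$ of integers greater than $1$, called its parts. We put $v(\lambda)=\sum_{l\in\lambda}(l-1)$, and $C_\lambda$ is the class in $S_n$ whose non-trivial cycle lengths are the parts of $\lambda$. A product of classes of $S_n$ is \emph{full} if it equals $A_n$ or $S_n\setminus A_n$.

Call a non-empty type $\beta$ \emph{admissible} if $\max\beta\leq\lceil\frac23(v(\beta)+2)\rceil$, and \emph{regular} if in addition $v(\beta)\equiv1\pmod 3$. Let $\tau(\Lambda)$ be the largest number of admissible pieces into which a type $\Lambda$ can be split so that at most one piece is not regular, and call a splitting which attains it \emph{optimal}. One configuration needs a correction. Put $\varepsilon(\Lambda)=1$ if both of the following hold, and $\varepsilon(\Lambda)=0$ otherwise:
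\begin{itemize}
\item every optimal splitting has $(4)$ as a piece;
\item $\Lambda$ has no splitting into $\tau(\Lambda)$ admissible pieces of which two have $v\equiv2\pmod3$ and the others are regular.
\end{itemize}
For instance, $\varepsilon(5,4,4)=1$. Our first result is the following.

\begin{mainthm}\label{thmA}
Let $\Lambda=(l_1,\dots,l_k)$, where $l_1\geq\dots\geq l_k\geq3$ and $2(l_1-1)\leq v(\Lambda)+1$. For $n\geq l_1$, the product $C_{l_1}\cdots C_{l_k}$ is full in $S_n$ if and only if
\[
n\leq\Big\lfloor\frac23\big(v(\Lambda)+2\tau(\Lambda)\big)\Big\rfloor+1-\varepsilon(\Lambda).
\]
\end{mainthm}

\noindent If $2(l_1-1)>v(\Lambda)+1$, then the product contains neither the identity nor a transposition, so it is never full.

Next, let $n(k,\lambda)$ be the largest $n$ for which $C_\lambda^k$ is full in $S_n$. Write $l^a$ for the type with $a$ parts equal to $l$.

\begin{mainthm}\label{thmB}
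Let $k\geq3$, $l\geq2$ and $a\geq1$. If $n>2a(l-1)$, then $(C_{l^a})^k=(C_l)^{ka}$ in $S_n$. Moreover,
\[
n(k,l^a)=ka\Big\lfloor\frac{2l}{3}\Big\rfloor+
\begin{cases}
2&\text{when $l=2$ or $l\equiv1\pmod3$};\\
0&\text{when $l>3$, $l\equiv0\pmod3$ and $ka$ is odd};\\
0&\text{when $l>3$, $l\equiv2\pmod3$ and $ka\equiv1\pmod4$};\\
1&\text{otherwise.}
\end{cases}
\]
\end{mainthm}

For a general type we use a fractional form of $\tau$. Given $r\geq2$, call $\beta$ an \emph{$r$-piece} if $v(\beta)+2=s(r+1)$ for an integer $s$ with $\max\beta\leq sr$. Thus the $2$-pieces are the regular types. Assign weights $x_\beta\geq0$ to the $r$-pieces so that each integer $l$ is used, counting with these weights, at most as often as it occurs in $\lambda$. Let $\tau_r(\lambda)$ be the maximum of $\sum x_\beta$. Only the finitely many inclusion-minimal $r$-pieces made of lengths occurring in $\lambda$ matter, so this is a finite linear program. Define
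\[
\rho_r(\lambda)=\frac{r}{r+1}\big(v(\lambda)+2\tau_r(\lambda)\big),\qquad \rho(\lambda)=\inf_{r\geq2}\rho_r(\lambda).
\]
Since $\tau_r(\lambda)\leq v(\lambda)/(r-1)$, we have $\frac23v(\lambda)\leq\rho(\lambda)\leq v(\lambda)$. Proposition~\ref{rho} shows that $\rho$ is the minimum of $v(\lambda)$ and the $\rho_r$ with $r<\max\lambda$, and that $\rho=\rho_2$ if $\lambda$ has no part $2$.

\begin{mainthm}\label{thmC}
There is an absolute constant $A$ such that the following hold for every non-empty type $\lambda$, every $k\geq3$ and every $n>2v$, where $v=v(\lambda)$ and $\rho=\rho(\lambda)$.
\begin{enumerate}
\item If $C_\lambda^k$ is full in $S_n$, then $n\leq k\rho+3$. This also holds for $k=1,2$.
\item If $n\leq(k-3)\rho$, then $C_\lambda^k$ is full in $S_n$.
\item If $n\leq k\rho-A\sqrt v$, then $C_\lambda^k$ is full in $S_n$.
\end{enumerate}
\end{mainthm}

When $v$ is even and $n>2v$, the set $C_\lambda$ is a single class of $A_n$, and we obtain the following at once.

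\begin{maincor}\label{corD}
Let $v$ be even and $n>2v$, and put $K=\lceil(n-3)/\rho\rceil$. Then
\[
K\leq cn(C_\lambda)\leq\lceil n/\rho\rceil+3 .
\]
If $v$ exceeds an absolute constant, then $cn(C_\lambda)\in\{K,K+1\}$. If $K\geq3$ and $K\rho-n\geq A\sqrt v$, then $cn(C_\lambda)=K$.
\end{maincor}

\noindent In the remaining range $5\leq n\leq2v$ the covering number is known to be at most $4$ (see \cite{br,dv}). Theorem~\ref{thmA} is proved in Section~\ref{secA} and Theorem~\ref{thmB} in Section~\ref{secB}. The proof of Theorem~\ref{thmC} occupies Sections~\ref{secC} and~\ref{secD}. We add two remarks.

\begin{remark}
With equal lengths, Theorem~\ref{thmA} recovers the values of $n(k,l)$ for $l\geq 3$ in \cite{be,bh,hgl,kkm1,kkm2}. It also settles the case of $k$ odd and $l$ even, which those papers exclude. The number $1/\rho$ is Smolensky's slope. What is new in Theorem~\ref{thmC} is the arithmetic description of this slope and, above all, the uniformity in $\lambda$ and $k$.
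\end{remark}

\begin{remark}
A simple closed formula in place of $\tau(\Lambda)$ should not be expected, because deciding whether a product of cycle classes is full is NP-hard (Proposition~\ref{hard}). We do not determine $n(k,\lambda)$ exactly for every $\lambda$, and we do not classify the classes whose square is full. The term $A\sqrt v$ cannot be replaced by $o(\log v)$ (Remark~\ref{log}), but we do not know its true order.
\end{remark}

\subsection{Notations}
For a type $\lambda$, let $m_\lambda$ be the sum and $n_\lambda$ the number of its parts, so that $v(\lambda)=m_\lambda-n_\lambda$. We also put
\[
w(\lambda)=m_\lambda+n_\lambda,\qquad e(\lambda)=\sum_{l\in\lambda}(l-2)=3m_\lambda-2w(\lambda).
\]
We often use $\frac23w(\lambda)\leq m_\lambda\leq2v(\lambda)$ and $w(\lambda)\equiv v(\lambda)\pmod2$. The same symbols are used for a permutation and for its type, and the cycles of a permutation are its non-trivial cycles. Unions of types count multiplicities, and $k\lambda$ is the union of $k$ copies of $\lambda$. For $\Lambda=(l_1,\dots,l_k)$ we write $\p(\Lambda;n)=C_{l_1}\cdots C_{l_k}\subseteq S_n$ and $\p(\Lambda)=\bigcup_n\p(\Lambda;n)$.

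We say that types $\mu_1,\dots,\mu_k$, possibly empty, \emph{realize} $\pi$ if a permutation of type $\pi$ is a product of permutations of types $\mu_1,\dots,\mu_k$ which move only points of its support. Products of classes commute, so the order of the $\mu_i$ does not matter.

\section{Known results and a membership criterion}\label{secprelim}

We begin with the four results about permutations that we take from the literature.

\begin{theorem}[Ree, \cite{re}]\label{ree}
If $\sigma=\alpha_1\cdots\alpha_k$ and the $\alpha_i$ generate a transitive subgroup of $S_d$, then $v(\sigma)+\sum v(\alpha_i)\geq2d-2$.
\end{theorem}

\begin{theorem}[Theorem 7, \cite{hkl}]\label{two}
Let $\sigma\in S_n$ and $n\geq l_1\geq l_2\geq2$. If $l_1+l_2-w(\sigma)$ is even and non-negative, and $l_1-l_2\leq v(\sigma)$, then $\sigma\in C_{l_1}C_{l_2}$.
\end{theorem}

\begin{theorem}[Lemma 4.2, Corollary 4.4 and Lemma 4.5, \cite{eks}]\label{eks}
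Let $m_\mu,m_\nu\leq d$ and $u=v(\mu)+v(\nu)$. In $S_d$, the product $C_\mu C_\nu$ contains
\begin{enumerate}
\item a permutation $\sigma$ with $v(\sigma)=u$, if $u\leq d-1$;
\item a $d$-cycle, if $u\geq d-1$ and $u\equiv d-1\pmod2$;
\item a $(d-1)$-cycle, if $u\geq d$ and $u\equiv d\pmod2$, unless $\mu=\nu=2^{d/2}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Boccara \cite{bo}, Zannier \cite{za}; see Section 3 of \cite{pz}]\label{tree}
If $m_\mu<m_\pi$ and $v(\mu)\geq n_\pi-1$, then $\mu$ and a single cycle of length $w(\pi)-v(\mu)-1$ realize $\pi$.
\end{theorem}

\noindent In \cite{pz} this is the existence theorem for weighted trees. It implies that two partitions of $d$ with $p$ and $q$ parts, with greatest common divisor $1$ and $p+q\leq d+1$, are the cycle structures of two permutations whose product is a $(p+q-1)$-cycle. Here $d=m_\pi$, $p=d-v(\mu)$ and $q=n_\pi$, and the greatest common divisor is $1$ because $\mu$ leaves a point fixed.

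The next proposition is proved by merging factors, as in \cite{eks,kkm2}.

\begin{proposition}\label{few}
Let $\Lambda$ be a non-empty type, $V=v(\Lambda)$ and $l=\max\Lambda\leq n$. Suppose that $\sigma\in S_n$ satisfies $v(\sigma)\equiv V\pmod2$, $w(\sigma)\leq V+2$ and $2(l-1)\leq V+v(\sigma)$. Then $\sigma\in\p(\Lambda;n)$.
\end{proposition}

\begin{proof}
We work in $S_d$, where $d=\max\{m_\sigma,l\}$. The two inequalities together say that $V+v(\sigma)\geq2d-2$. We use induction on $n_\Lambda$. If $n_\Lambda=1$, then $l=d$ and $\sigma$ is a $d$-cycle. If $n_\Lambda=2$, apply Theorem~\ref{two}. The case $d=2$ is trivial.

Otherwise let $a,b$ be the two smallest parts. If $a+b-1\leq d$, replace them by $a+b-1$. This preserves $V$, and a cycle of this length lies in $C_aC_b$. If $a+b-1>d$, use Theorem~\ref{eks} to replace them by $d$ or $d-1$, preserving the parity of $V$. In this case $l-1+v(\sigma)\geq d-1$: either $d=l$, or $d=m_\sigma$ and both $l-1$ and $v(\sigma)$ are at least $d/2$. So the new value of $V+v(\sigma)$ is even and at least $2d-3$. In both cases the induction hypothesis applies.
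\end{proof}

\begin{definition}
A \emph{block} is a pair $(\beta,\pi)$ of non-empty types with $w(\pi)=v(\beta)+2$ and $\max\beta\leq m_\pi$. Blocks $(\beta_i,\pi_i)$ are \emph{disjoint in $(\Lambda,\sigma)$} if $\bigcup\beta_i$ is contained in $\Lambda$ and $\bigcup\pi_i$ is contained in the type of $\sigma$. If both containments are equalities, then $(\Lambda,\sigma)$ \emph{splits} into these blocks.
\end{definition}

\begin{observation}\label{obs}\leavevmode
\begin{enumerate}
\item If $(\beta,\pi)$ is a block, then the parts of $\beta$, taken as single cycles, realize $\pi$.
\item If $\beta$ is admissible and $w(\pi)=v(\beta)+2$, then $(\beta,\pi)$ is a block. Conversely, if $(\beta,\pi)$ is a block with $e(\pi)\leq2$, then $\beta$ is admissible and $v(\beta)\equiv e(\pi)+1\pmod3$.
\item A union of admissible types is admissible, and so is any type whose largest part is repeated.
\item If $w(\sigma)=v(\Lambda)+2T$ and $T-1$ disjoint blocks are removed from $(\Lambda,\sigma)$, then the remaining pair $(\Lambda',\sigma')$ satisfies $w(\sigma')=v(\Lambda')+2$.
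\end{enumerate}
\end{observation}

\noindent Here (1) follows from Proposition~\ref{few}, (2) follows from $3m_\pi=2w(\pi)+e(\pi)$, and the rest is immediate. We can now turn the orbit count used in \cite{bh,kkm2} into a necessary and sufficient condition.

\begin{theorem}\label{criterion}
Suppose that $\Lambda$ is non-empty and $w(\sigma)=v(\Lambda)+2T$ with an integer $T\geq1$. Then $\sigma\in\p(\Lambda)$ if and only if $(\Lambda,\sigma)$ splits into $T$ blocks. In that case the factors can be chosen inside the support of $\sigma$.
\end{theorem}

\begin{proof}
Sufficiency and the last assertion follow from Observation~\ref{obs}(1). Conversely, take a factorization, and consider a non-trivial orbit of the group generated by the factors. Let $\beta$ list the lengths of the factors in this orbit, and let $\pi$ be the restriction of $\sigma$ to it. By Theorem~\ref{ree}, the integer $h=\frac12(v(\beta)+2-w(\pi))$ is at least the number of fixed points of $\sigma$ in the orbit. Hence
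\begin{equation}\label{defect}
h\geq0\quad\text{and}\quad 2\leq\max\beta\leq m_\pi+h .
\end{equation}
The number of pairs $(\beta,\pi)$ is $T+\sum h$. If some pair has $h>0$, there is therefore a second pair, with value $h'$ say. Their union has value $h+h'-1$ and again satisfies \eqref{defect}. We keep merging until all values are zero, and then we have $T$ blocks.
\end{proof}

\begin{lemma}\label{cut}
Let $\pi$ be the product of $j$ of the cycles of $\sigma$. Let $\beta$ be a non-empty type with $\max\beta\leq m_\pi$ and $j-1\leq v(\beta)\leq w(\pi)-2$, and put $y=w(\pi)-v(\beta)-1$. Then $\sigma=\alpha\sigma'$, where $\alpha\in\p(\beta)$ and $\sigma'$ is obtained from $\sigma$ by replacing $\pi$ with a $y$-cycle. This cycle and the factors of $\alpha$ lie in the support of $\pi$.
\end{lemma}

\begin{proof}
If $y=1$, then $(\beta,\pi)$ is a block. Otherwise $2\leq y\leq m_\pi$, and $(\beta\cup(y),\pi)$ is a block.
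\end{proof}

We call this operation \emph{cutting $\beta$ from $\pi$}, and we call the cut \emph{exact} if $y=1$. Its \emph{gain} is $m_\sigma-m_{\sigma'}$. A cut which is not exact has gain $v(\beta)-j+1$ and lowers $w$ by $v(\beta)$. An exact cut has gain $v(\beta)-j+2$ and lowers $w$ by $v(\beta)+2$.

\subsection{Outline of the method}
By Theorem~\ref{criterion}, the task is to find enough disjoint blocks. When no factor is a transposition, a piece which removes $2s$ points from an involution can almost always remove $2s$ points from any permutation. This gives Theorem~\ref{thmA}. In general we obtain blocks by rounding a fractional packing. For a power of a class we must then distribute the cycles among the $k$ factors so that those in one factor are disjoint.

Linear programs for permutations with equal cycle lengths, and the use of cyclic shifts to balance the factors, appear in \cite{sm}. Rounding at a vertex of a polytope is a standard device in bin packing (see \cite{kk}).

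\section{Exact range for cycles of different lengths}\label{secA}

The lower bound in Theorem~\ref{thmA} rests on the following proposition.

\begin{proposition}\label{lower}
Let $\Lambda=\beta_0\cup\dots\cup\beta_p$ have all parts at least $3$, with $\beta_0$ admissible and $\beta_1,\dots,\beta_p$ regular. Put $V=v(\Lambda)$. Suppose that $w(\sigma)=V+2T$ with an integer $T\geq1$, and that
\begin{equation}\label{hyp}
3m_\sigma\leq2V+4p+7 .
\end{equation}
Then $\sigma\in\p(\Lambda)$, except possibly when $\beta_0=(4)$, $T=p+1$ and $\sigma$ has type $2^a3^2$.
\end{proposition}

\begin{proof}
We use induction on $p$. Condition \eqref{hyp} is equivalent to $e(\sigma)\leq4(p+1-T)+3$, so $T\leq p+1$. If $T=1$, then $(\Lambda,\sigma)$ is a block. Assume that $T\geq2$ and that we are not in the exceptional situation.

Write $v(\beta_i)=3s_i-2$ for $i\geq1$, so that $s_i\geq2$. Removing $\beta_i$ lowers the right side of \eqref{hyp} by $6s_i$, and one cut lowers $T$ by at most one. So it is enough to cut some $\beta_i$ with gain at least $2s_i$, provided that the outcome is not exceptional.

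Suppose first that $\beta_0=(4)$. Then $V\equiv p\pmod3$. If $3m_\sigma\leq2V+4p+3$, unite $\beta_0$ with $\beta_1$ and use induction. Otherwise $3m_\sigma=2V+4p+6$. If $\sigma$ has a cycle of length at least $4$, cut $\beta_0$ from it. The gain is at least $3$, and induction applies with $\beta_1$ in the role of $\beta_0$. We may therefore assume the following:
\begin{equation}\label{star}
\text{if $\beta_0=(4)$, then $\sigma$ has type $2^a3^b$ with $b=4(p+1-T)+2\geq6$, and so $p\geq2$.}
\end{equation}

In general, let $a$ be the number of transpositions of $\sigma$. If $a\geq s_i$ for some $i$, cut $\beta_i$ from $s_i$ transpositions. The gain is $2s_i$, and the outcome is not exceptional by \eqref{star}. So assume that $a<s_i$ for all $i$.

\case{Case I} Some $s_i=2$, that is, $\beta_i=(3,3)$. If $\sigma$ has a cycle of length at least $5$, then $\beta_0\neq(4)$, and we cut $\beta_i$ from that cycle. Otherwise, since $a\leq1$ and $w(\sigma)\geq10$, there are two cycles of length $3$ or $4$. If $T=2$ and one of them is a $3$-cycle, then $((3),(3))$ and its complement in $(\Lambda,\sigma)$ are blocks, and we are done. If not, cut one part $3$ from each of the two cycles. The total gain is at least $4$, and $T$ stays positive. When $\beta_0=(4)$, at least four $3$-cycles remain.

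\case{Case II} All $s_j\geq3$, and $s=s_i\geq4$ for some $i$. We claim that $e(\sigma)\geq3$. If not, then $\beta_0\neq(4)$ and $V+4\leq w(\sigma)\leq3(s-1)+8$. This forces $\Lambda=(3)\cup\beta_i$ and $w(\sigma)=3s+4$. Then $\sigma$ has type $2^s3$, which contradicts $a<s$.

By the claim, the $\min\{s-1,n_\sigma\}$ longest cycles of $\sigma$ have total $w$ at least $3s$, and hence move at least $2s$ points. Cutting $\beta_i$ from them gains at least $2s$. The outcome can be exceptional only if $\beta_0=(4)$ and the gain is precisely $2s$. Such a cut is not exact, so $T=p$ and $b=6$. Then $3a+24=V+2p$, which gives $a=\sum_js_j-7\geq s-4$ because $p\geq2$. In this situation we cut $\beta_i$ from three $3$-cycles and $s-4$ transpositions instead, with gain $2s+1$.

\case{Case III} All $s_i=3$. Then $a\leq2$, and each $\beta_i$ with $i\geq1$ is $(6,3)$, $(5,4)$ or $(4,3,3)$. If one or two cycles of $\sigma$ have total $w$ at least $9$, then $\beta_0\neq(4)$, and cutting $\beta_1$ from them gains at least $6$.

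Otherwise, as $w(\sigma)\geq13$, the type of $\sigma$ is $2^a3^b$. Hence $3w(\sigma)\leq4m_\sigma+2$. Together with \eqref{hyp} and $V=7p+v(\beta_0)$, this gives
\[
2(T-1)\leq p+\frac{16-v(\beta_0)}9 .
\]
So either $2(T-1)\leq p$, or $2(T-1)=p+1$ and $v(\beta_0)\leq7$. Form $T-1$ disjoint pairs of pieces, using $\beta_0$ only in the second case. Each paired piece contains a $3$ or a $4$, and has no part greater than $6$. From each pair remove either $(3)$ or $(4,4)$.

What is left of a pair has $v\geq6$, unless one of its pieces is $(4)$. In that event there is another pair, by \eqref{star}. Thus the leftovers of all the pairs together form an admissible type, and so the whole remainder $\Lambda'$ of $\Lambda$ is admissible. The removed types belong to blocks $((3),(3))$ and $((4,4),(3,3))$. If these blocks need $b'$ cycles of length $3$ in all, then $3a+4(b-b')=v(\Lambda')+2\geq8$, so $b'<b$. Therefore $(\Lambda,\sigma)$ splits into $T$ blocks.
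\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmA}}]
The hypothesis makes $\Lambda$ admissible, so $\tau=\tau(\Lambda)\geq1$. Put $V=v(\Lambda)$ and $N=\lfloor\frac23(V+2\tau)\rfloor+1$.

Choose $\sigma$ of type $2^ay$, where $y\in\{2,3,4\}$, with $w(\sigma)=V+2\tau+2$. Then $m_\sigma=\lceil\frac23w(\sigma)\rceil=N+1$. By Observation~\ref{obs}(2), a splitting of $(\Lambda,\sigma)$ into $\tau+1$ blocks would contradict the definition of $\tau$. So $\sigma\notin\p(\Lambda)$, and the product is not full when $n>N$.

Now let $l_1\leq n\leq N$, and let $\sigma\in S_n$ satisfy $w(\sigma)=V+2T$ with $T\in\mathbb Z$. If $T\leq1$, Proposition~\ref{few} applies, since $V+v(\sigma)$ is even and at least $2(l_1-1)-1$. If $T\geq2$, apply Proposition~\ref{lower} to an optimal splitting, avoiding the piece $(4)$ if possible. By Theorem~\ref{criterion} the factors can be taken in $S_n$.

This leaves only the situation in which every optimal splitting has the piece $(4)$, and $\sigma$ has type $2^a3^2$ with $w(\sigma)=V+2\tau$. In this situation $V+2\tau\equiv2\pmod3$ and $V+2\tau\geq11$, so that type exists and moves exactly $N$ points. Consider a splitting of $(\Lambda,\sigma)$ into $\tau$ blocks. The two $3$-cycles cannot lie in the same block, since this would give an optimal splitting without the piece $(4)$. By Observation~\ref{obs}(2), a splitting with the $3$-cycles in different blocks exists if and only if $\varepsilon(\Lambda)=0$.
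\end{proof}

\begin{proposition}\label{hard}
Deciding whether $\p(\Lambda;n)$ is full is NP-hard, even when $\Lambda$ and $n$ are written in unary.
\end{proposition}

\begin{proof}
Given integers $x_i\geq2$ with sum $qB$, where $q\geq2$, it is strongly NP-hard to decide whether they can be divided into $q$ sets of sum $B$. Indeed this problem contains 3-Partition \cite{gj}. Let $\Lambda$ consist of the parts $3x_i+1$ and of $q$ long parts $6B+2$.

Every regular piece contains a long part. A piece with exactly one long part is regular if and only if its $x_i$ have sum at least $B$. Since $v(\Lambda)\equiv q\pmod3$, a splitting into at least $q$ admissible pieces, at most one of them not regular, has at least $q$ regular pieces. Hence the division exists if and only if $\tau(\Lambda)\geq q$. By Theorem~\ref{thmA}, this holds if and only if $\p(\Lambda;6qB+2q+1)$ is full.
\end{proof}

\section{Exact value of $n(k,\lambda)$ when $\lambda=l^a$}\label{secB}

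We first prove an analogue of Proposition~\ref{few} for powers of an arbitrary class.

\begin{lemma}\label{strip}
If $\sigma\in S_n$ and $m_\mu\leq n$, then $\sigma=\alpha\sigma'$ with $\alpha\in C_\mu$ and
\[
w(\sigma')\leq\max\{w(\sigma)-v(\mu),\,3v(\mu)\}.
\]
\end{lemma}

\begin{proof}
If $m_\sigma\leq m_\mu$, take any $\alpha$ whose support contains that of $\sigma$. Otherwise let $\pi$ be a minimal collection of cycles of $\sigma$ with $m_\pi>m_\mu$. Then $2(n_\pi-1)\leq m_\mu\leq2v(\mu)$. So Theorem~\ref{tree} replaces $\pi$ by one cycle and lowers $w$ by $v(\mu)$.
\end{proof}

\begin{proposition}\label{base}
Let $k\geq3$, $v=v(\lambda)$ and $n>2v$. If $\sigma\in S_n$ satisfies $w(\sigma)\leq kv+2$ and $w(\sigma)\equiv kv\pmod2$, then $\sigma\in C_\lambda^k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{strip} we may assume that $k=3$. The case of empty $\lambda$ is trivial.

We first show, by induction on $n_\lambda$, that in $S_{2v+1}$ every cycle of odd length $y\leq2v+1$ lies in $C_\lambda^2$. If $y\geq m_\lambda$, use Theorem~\ref{eks}(2). If $n_\lambda=1$, use Theorem~\ref{two}. Otherwise write $\lambda=\lambda'\cup(l)$, where $l$ is a smallest part. Then
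\[
y\leq v(\lambda')+n_{\lambda'}+l-1\leq2v(\lambda')+1\leq 2v+1-l .
\]
So we apply induction to $\lambda'$, and let two $l$-cycles cancel on $l$ further points.

We now prove the proposition, again by induction on $n_\lambda$.

\case{Case I} $m_\sigma>2v$. Then $m_\sigma>m_\lambda$ and $n_\sigma\leq v$. By Theorem~\ref{tree}, $\sigma$ is the product of an element of $C_\lambda$ and a cycle of odd length $w(\sigma)-v-1\leq2v+1$.

\case{Case II} $m_\sigma\leq2v$ and $v(\sigma)\geq n_\lambda-1$. Put $d=\max\{m_\sigma,m_\lambda\}\leq2v$. Then $v+v(\sigma)\geq d-1$. If $\sigma$ and $\lambda$ both have type $2^{d/2}$, then $\sigma=\sigma^3\in C_\lambda^3$. Otherwise Theorem~\ref{eks} writes $\sigma$ as the product of an element of $C_\lambda$ and a cycle of length $d$ or $d-1$. By parity this length is odd.

\case{Case III} $v(\sigma)\leq n_\lambda-2$. Write $\lambda=\lambda'\cup\lambda''$, where $\lambda''$ consists of one odd part or of two even parts. Then $v(\sigma)\leq v(\lambda')$, so by induction $\sigma\in C_{\lambda'}^3$ on $n-2v(\lambda'')$ points. It remains to see that $1\in C_{\lambda''}^3$ on $2v(\lambda'')$ points.
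\begin{itemize}
\item For one odd part, use $x\cdot x\cdot x^{-2}$.
\item For $(2,2)$, use the Klein four-group.
\item For $(l,l)$ with $l\geq4$, use $(xy^{-1})(yz^{-1})(zx^{-1})$ with disjoint $l$-cycles $x,y,z$.
\item For $(l,l')$ with $l\geq l'+2$, Theorem~\ref{two} writes a permutation $g$ of this type as a product $xy$ of two $l$-cycles in its support. Use $(xz)(yz^{-1})g^{-1}$, where $z$ is an $l'$-cycle disjoint from $g$.\qedhere
\end{itemize}
\end{proof}

The next two lemmas realize a permutation when the factors are of comparable size.

\begin{lemma}\label{assemble}
Let $V=\sum_{i=1}^kv(\mu_i)$ and $w(\pi)=V+2$. Divide the indices into two sets $I$ and $J$, with corresponding sums $V_I$ and $V_J$. Suppose that
\begin{enumerate}
\item $V_I\leq\frac23V$ and $V_J\leq\lceil\frac23V\rceil$;
\item $m_{\mu_i}<\frac23(V+2)$ for $i\in I$;
\item $m_{\mu_i}\leq V_J+1$ for $i\in J$.
\end{enumerate}
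Then $\mu_1,\dots,\mu_k$ realize $\pi$.
\end{lemma}

\begin{proof}
Put $d=m_\pi\geq\frac23(V+2)$, so that $V_I\leq d-2$ and $V_J\leq d-1$. We apply Theorem~\ref{eks}(1) repeatedly. In $S_{d-1}$ it shows that the classes indexed by $I$ have a product of some type $\mu$ with $v(\mu)=V_I$ and $m_\mu<d$. In $S_{V_J+1}$ it shows that the classes indexed by $J$ have a $(V_J+1)$-cycle as a product. Finally $V_I=d+n_\pi-2-V_J\geq n_\pi-1$, so Theorem~\ref{tree} applies.
\end{proof}

\begin{lemma}\label{equal}
Let $k\geq3$, and let $\mu_1,\dots,\mu_k$ have $j\geq3$ parts in total. Put $V=\sum v(\mu_i)$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] the numbers $v(\mu_i)$ differ by at most one;
\item[(b)] $\mu_i=l^{a_i}$ with $l\geq3$, and the $a_i$ differ by at most one.
\end{enumerate}
Then $\mu_1,\dots,\mu_k$ realize every $\pi$ with $w(\pi)=V+2$.
\end{lemma}

\begin{proof}
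We apply Lemma~\ref{assemble} with $|I|=\lfloor k/2\rfloor$, so that $\frac13\leq|I|/k\leq\frac12$. Condition (3) holds because $|J|\geq2$ and $n_{\mu_i}\leq v(\mu_{i'})+1$ for all $i,i'$.

In (a), choose $I$ with $V_I=\lfloor V|I|/k\rfloor$. This gives (1). For $i\in I$ we have $m_{\mu_i}\leq2\lfloor V/3\rfloor$ if $k=3$, and $m_{\mu_i}\leq2\lceil V/4\rceil$ if $k\geq4$. This gives (2).

In (b), choose $I$ with $\sum_{i\in I}a_i=\lceil j|I|/k\rceil$. This number lies between $j/3$ and $2j/3$, which gives (1). Also $m_{\mu_i}\leq l(j+2)/3<\frac23(V+2)$, since $(j-2)(l-2)>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmB}}]
Put $K=ka$. Clearly $(C_{l^a})^k\subseteq(C_l)^K$. Let $\sigma\in(C_l)^K$, and write $w(\sigma)=K(l-1)+2T$. If $T\leq1$, use Proposition~\ref{base}. Otherwise $(l^K,\sigma)$ splits into blocks. Deal the $K$ parts cyclically to the $k$ factors, one block after another. Each factor receives $a$ parts, and the numbers of parts received from any one block differ by at most one. A block with at most $k$ parts is then realized by Observation~\ref{obs}(1), and any other block by Lemma~\ref{equal}. The blocks have disjoint supports, so $\sigma\in(C_{l^a})^k$.

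It remains to find the largest $n$ for which $(C_l)^K$ is full. For $l=2$ it is $K+2$, because $v(\sigma)$ is the least number of transpositions with product $\sigma$. For $l\geq3$ we have $\varepsilon(l^K)=0$, and a piece $l^j$ is admissible unless $j=1$ and $l>4$. Hence
\[
\tau(l^K)=
\begin{cases}
\lceil K/2\rceil&\text{when $l=3$};\\
\lfloor K/2\rfloor&\text{when $l>3$ and $l\equiv0\pmod3$};\\
1&\text{when $l\equiv1\pmod3$};\\
\lfloor(K+2)/4\rfloor&\text{when $l\equiv2\pmod3$}.
\end{cases}
\]
Theorem~\ref{thmA} gives the stated values, and all of them exceed $2a(l-1)$.
\end{proof}

\section{Bounds for $n(k,\lambda)$ when $\lambda$ is arbitrary}\label{secC}

From now on $\lambda$ is a non-empty type with $D$ distinct parts, and we write $v,\tau_r,\rho_r,\rho$ without the argument $\lambda$. Note that $D\leq2\sqrt v$, and that $\beta$ is an $r$-piece precisely when $(\beta,r^s)$ is a block for some $s$. Since $C_\lambda^k\subseteq\p(k\lambda;n)$, the next proposition proves Theorem~\ref{thmC}(1).

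\begin{proposition}\label{upper}
If $k\geq1$ and $\p(k\lambda;n)$ is full, then $n\leq k\rho+3$.
\end{proposition}

\begin{proof}
Fix $r\geq 2$ and put $T=\lfloor k\tau_r\rfloor+2$. Choose $\sigma$ of type $r^ay$, where $2\leq y\leq r+2$, with $w(\sigma)=kv+2T$. A splitting of $(k\lambda,\sigma)$ into $T$ blocks would give $T-1>k\tau_r$ disjoint $r$-pieces in $k\lambda$, which is impossible. Hence $\sigma\notin\p(k\lambda)$, and
\[
n+1\leq m_\sigma=\frac{rw(\sigma)+y-r}{r+1}<k\rho_r+4 .
\]
Now take the infimum over $r$.
\end{proof}

\begin{lemma}\label{round}
Suppose that $\pi$ has at most $F$ distinct parts and $m_\pi\leq k\rho$. Then there are $X$ disjoint blocks in $(k\lambda,\pi)$, where
\[
2X\geq w(\pi)-\frac v\rho\,m_\pi-2(D+F).
\]
\end{lemma}

\begin{proof}
Let $\pi$ have $a_r$ parts equal to $r$, and put $k_r=ra_r/\rho_r$. Then $\sum k_r\leq m_\pi/\rho\leq k$ and $(r+1)a_r=k_r(v+2\tau_r)$. For each part $r$ take optimal weights $x_\beta$ for $\tau_r$, and give the block $(\beta,r^s)$ the weight $k_rx_\beta$.

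These weighted blocks use each length at most as often as it occurs in $k\lambda$. They use at most $k_r(v+2\tau_r)/(r+1)=a_r$ parts $r$ of $\pi$. Their total weight is
\[
\sum_r k_r\tau_r=\frac12\Big(w(\pi)-v\sum_r k_r\Big).
\]
Maximize the total weight on these finitely many blocks, subject to the at most $D+F$ constraints just listed. An optimal vertex has at most $D+F$ non-zero coordinates, and we round them down.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmC}(2)}]
We show by induction on $k$ that $C_\lambda^k$ contains each $\sigma\in S_n$ with $m_\sigma\leq(k-3)\rho$ and $w(\sigma)=kv+2T$, $T\in\mathbb Z$. By Proposition~\ref{base} we may assume that $T\geq2$, and then $k'=k-3\geq1$. Put $l=\max\lambda$ and $c=n_\lambda$.

If $\sigma$ has $c$ cycles of length at least $l$, cut one part of $\lambda$ from each. This uses one element of $C_\lambda$ and gains at least $v\geq\rho$, so induction applies.

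Otherwise let $\pi$ consist of the cycles of $\sigma$ shorter than $l$. Then $w(\sigma)-w(\pi)\leq m_\sigma-m_\pi+c-1$. Since $v\geq\rho$, Lemma~\ref{round} gives $X$ disjoint blocks in $(k'\lambda,\pi)$ with
\[
2X\geq2T+3v-(c-1)-2(D+l-2).
\]
At most $c-1$ of these blocks use more than $k'$ parts of $k'\lambda$. Also $v-c=e(\lambda)\geq(l-2)+(D-2)$, and so $X-(c-1)\geq T-1$. We can therefore choose $T-1$ disjoint blocks, each using at most $k'$ parts.

Form a bipartite multigraph whose vertices are the $c$ parts of $\lambda$ and the chosen blocks, with one edge for each use of a copy of a part in a block. All degrees are at most $k'$, so by K\H{o}nig's theorem it has a proper edge colouring with $k'$ colours. Let $\mu_i$ consist of the parts of $\lambda$ which meet no edge of colour $i$.

Write $\sigma=\sigma_1\sigma_2$, where $\sigma_1$ collects the cycles in the chosen blocks. Each colour occurs at most once in a block, so the types $\lambda\setminus\mu_i$ realize $\sigma_1$. Further, $w(\sigma_2)=3v+2+\sum v(\mu_i)$, and so $m_{\sigma_2}>2v$. Applying Lemma~\ref{strip} repeatedly inside the support of $\sigma_2$, we get $\sigma_2=\alpha_1\cdots\alpha_{k'}\sigma_3$, with $\alpha_i$ of type $\mu_i$ and $w(\sigma_3)\leq3v+2$. Hence $\sigma\in C_\lambda^{k'}\sigma_3$, and $\sigma_3\in C_\lambda^3$ by Proposition~\ref{base}.
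\end{proof}

\begin{proposition}\label{rho}
If $l=\max\lambda$, then $\rho=\min\{v,\rho_2,\dots,\rho_{l-1}\}$. If $\lambda$ has no part $2$, then $\rho=\rho_2$.
\end{proposition}

\begin{proof}
Let $\rho'\geq\rho$ be this minimum. The preceding proof uses only that $\rho\leq v$ and that $\rho\leq\rho_r$ for $r<l$, so it works with $\rho'$ in place of $\rho$. Comparing with Proposition~\ref{upper} as $k\to\infty$ gives $\rho'\leq\rho$.

Now suppose that there is no part $2$. Let $k$ be a large common denominator of optimal weights for $\tau_2$. Then $(k+2)\lambda$ splits into $k\tau_2$ regular pieces and one piece containing $2\lambda$, which is admissible. By Theorem~\ref{thmA}, $\p((k+2)\lambda;\lfloor k\rho_2\rfloor)$ is full. Letting $k\to\infty$ in Proposition~\ref{upper} gives $\rho_2\leq\rho$.
\end{proof}

\begin{remark}
For $\lambda=2^a3^b4^c$, every $2$-piece contains a $2$ or two $3$'s, so $\tau_2=a+b/2$. Also $\tau_3\geq a/2+b+c/2$, so $\rho_3\geq v$. Hence $\rho=\min\{a+2b+3c,\,2(a+b+c)\}$. This confirms a slope suggested by the computations in \cite{sm}. Values $r>2$ are needed in general: for $\lambda=(5,2)$ one finds $\rho=\rho_3=9/2<\rho_2$, again in agreement with \cite{sm}.
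\end{remark}

\section{Completing the proof of Theorem~\ref{thmC}}\label{secD}

To reach an error of order $\sqrt v$, we must control the number $F$ in Lemma~\ref{round} and use all $k$ factors for blocks. We start with $F$. No attempt is made to optimize the constants.

\begin{lemma}\label{lengths}
If $\sigma$ has more than $6400\sqrt v$ distinct cycle lengths, then $\sigma=\alpha\sigma'$ with $\alpha\in\p(\lambda)$ and $m_{\sigma'}\leq m_\sigma-\rho$.
\end{lemma}

\begin{proof}
If some cycle is longer than $v$, cutting $\lambda$ from it gains at least $v\geq\rho$. So assume that there is no such cycle, and put $K=400$. Consider the intervals $[x,2x)$ with $x=2^iK\sqrt v\leq v$ and $i\geq0$. One of them contains at least $4K\sqrt x+8v/x$ cycle lengths of $\sigma$, since otherwise summing the geometric series would give at most $16K\sqrt v$ lengths in all.

Fix this $x$, and take one cycle of each length in the interval. Call the $\lceil3v/x\rceil$ shortest of these cycles \emph{short}, and the $\lceil3v/x\rceil$ longest \emph{long}. Let $r$ be the greatest length of a short cycle and $r'$ the least length of a long one. Then $r'-r\geq4K\sqrt x$.

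Call a part of $\lambda$ \emph{large} if it exceeds $x/100$, and \emph{small} otherwise. Suppose that there are $b$ large parts, and that the large and small parts contribute $L$ and $S$ to $v$ respectively. Then $b\leq200v/x$. If $L>0$, cut the large parts together from a minimal set of long cycles of total length greater than $L$. This gains at least $L-\lfloor L/r'\rfloor$.

We cut the small parts from the short cycles. A cycle of length $y$ can receive parts with total $v$ at most $y-1$. The gain is that total, plus one if the cycle is filled exactly. Fill the short cycles in turn, moving on only when the next part does not fit. Every cycle used, except the last, receives a total of at least $x/2$, so there are enough short cycles. The overall gain is at least
\begin{equation}\label{crude}
v-\lfloor L/r'\rfloor\geq v-v/x .
\end{equation}
If $L<x$, the left side is $v$ and we are done. So let $L\geq x$.

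Let $t$ be the number of parts $2$, and let $u$ be the contribution to $v$ of the parts that are at least $4$. Then $u\geq L\geq x$. Every $2$-piece contains a $2$ or has at least two parts. Hence $\tau_2\leq t+(n_\lambda-t)/2$, and
\[
\rho\leq\rho_2\leq v+t-\sum_{l\in\lambda,\ l\geq4}\frac{l-3}3\leq v+t-\frac u9 .
\]
If $t\leq u/10$, then $\rho\leq v-u/90\leq v-L/r'$, and \eqref{crude} suffices. So let $t>u/10$.

We now fill the short cycles more carefully. Insert the small parts other than $2$ in decreasing order. When the next part does not fit, complete the current cycle exactly with $2$'s. If that part is $3$, at most one $2$ is needed. Otherwise fewer than $x/100$ are needed, while the cycle already holds parts of size at least $4$ with total $v$ at least $x/2$. So these completions use at most $2v/x+u/50\leq u/25<t$ parts $2$. Finally insert the remaining $2$'s. Now every short cycle used, except possibly the last, is filled exactly. The gain is therefore at least
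\[
v+\lfloor S/r\rfloor-\lfloor L/r'\rfloor .
\]
If $S/r\geq L/r'$, we are done.

Otherwise $L>v/2$, and $\delta=(L-S)/v$ satisfies $1\geq\delta>(r'-r)/(2r')>K/\sqrt x$. Put $q=\lceil2/\delta\rceil\leq3/\delta$. A $q$-piece $\beta$ has $v(\beta)\geq q-1$, so $\tau_q\leq S/(q-1)+b$. Hence
\begin{align*}
\rho\leq\rho_q&\leq v+\frac S{q-1}-\frac L{q+1}+2b=v+\frac{v(1-q\delta)}{q^2-1}+2b\\
&\leq v-\frac{K^2v}{9x}+\frac{400v}x\leq v-\frac vx ,
\end{align*}
and \eqref{crude} suffices again.
\end{proof}

\begin{proposition}\label{cycles}
Let $k\geq2$ and $A'=12806$. If $w(\sigma)\equiv kv\pmod2$ and $m_\sigma\leq k\rho-A'\sqrt v$, then $\sigma\in\p(k\lambda)$.
\end{proposition}

\begin{proof}
Let $F$ be the number of distinct cycle lengths of $\sigma$. If $k=2$, then $m_\sigma\leq2v$ and so $F\leq2\sqrt v$. By induction on $k$ and Lemma~\ref{lengths}, we may thus assume that $F\leq6400\sqrt v$.

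Write $w(\sigma)=kv+2T$. If $T\leq1$, use Proposition~\ref{few}. Otherwise Lemma~\ref{round} gives at least $T+\frac12A'\sqrt v-D-F\geq T+1$ disjoint blocks. Choose $T-1$ of them which avoid two specified copies of the largest part of $\lambda$. The rest of $k\lambda$ is admissible, so it forms a block with the rest of $\sigma$.
\end{proof}

It remains to pass from $\p(k\lambda)$ to $C_\lambda^k$.

\begin{lemma}\label{three}
Let $(\beta,\pi)$ be a block.
\begin{enumerate}
\item Suppose that $n_\pi=1$. List the parts of $\beta$ in any order, and distribute them into types so that neighbours are separated. Then these types realize $\pi$.
\item In all cases, $\beta$ is a union of three types which realize $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take cycles of the listed lengths such that neighbours share one point and all other pairs are disjoint. Their product, in any order, is a cycle of length $v(\beta)+1$.

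(2) Put $s=n_\pi$. Let $\mu$ consist of the $j$ largest parts of $\beta$, where $j\geq1$ is least with $v(\mu)\geq s-1$. We claim that $\mu$ and a cycle of length $v(\beta\setminus\mu)+1$ realize $\pi$. For $j=1$ this is Lemma~\ref{cut}. For $j\geq2$, let $u+1$ be the least part of $\mu$. Then $(j-1)u\leq s-2$, and
\[
m_\mu\leq s-2+u+j\leq s+(j-1)u\leq2s-2<m_\pi .
\]
So the claim follows from Theorem~\ref{tree}. By (1), two types with union $\beta\setminus\mu$ realize the cycle.
\end{proof}

\begin{proposition}\label{transfer}
Let $k\geq3$ and $w(\sigma)=kv+2T$ with an integer $T\geq2$. If there are $T+605D$ disjoint blocks in $(k\lambda,\sigma)$, then $k$ copies of $\lambda$ realize $\sigma$.
\end{proposition}

\begin{proof}
Suppose that one of the blocks $(\beta,\pi)$ has $n_\pi\geq2$, and that $\beta$ has at least $v(\beta)/2$ parts $2$. Then it contains the block $(2^{r-1},(r))$, where $r=\min\pi$, and we replace it by this block. The parts greater than $2$ contribute at most $2e(\beta)$ to $v(\beta)$. So we may assume that every block satisfies
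\[
n_\pi=1\quad\text{or}\quad v(\beta)\leq4e(\beta).
\]
Let $\mathcal B$ consist of the $T-1+5D$ blocks with the smallest values of $e(\beta)$, and let $H$ be the largest of these values.

\case{Case I} $H=0$. All blocks in $\mathcal B$ have the form $(2^{r-1},(r))$. Take $T-1$ of them, and draw their parts cyclically from the $k$ copies of $\lambda$. Lemma~\ref{three}(1) realizes each of these blocks. The remainders of the $k$ copies satisfy condition (a) of Lemma~\ref{equal}, so they realize the rest of $\sigma$.

\case{Case II} $H\geq1$. Put $h=\lfloor k/3\rfloor$. Let $g$ be the sequence of period $k$ whose period is $1,2,3$ repeated $h$ times, followed by the first $k-3h$ terms of $4,5$. Let $i$ occur $k_i$ times in a period, and put $p_i=k_i/k$. Then $p=p_1=p_2=p_3$ lies in $[\frac15,\frac13]$, and $p_4,p_5\leq p$. Any three consecutive terms of $g$ are distinct. Among any $t$ consecutive terms, the number equal to $i$ differs from $p_it$ by at most $2$.

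A permutation of type $k_i\lambda$ is a product of $k_i$ disjoint permutations of type $\lambda$. So it is enough to show that $k_1\lambda,\dots,k_5\lambda$ realize $\sigma$.

For each $B=(\beta,\pi)\in\mathcal B$ and each $x\in\mathbb Z/k\mathbb Z$, we distribute $\beta$ into five types $\beta_1^x,\dots,\beta_5^x$ which realize $\pi$. If $n_\pi=1$, list the parts with the $2$'s first, and give the $j$-th part the index $g(x+j)$. Otherwise give the three types of Lemma~\ref{three}(2) the indices $g(x)$, $g(x+1)$ and $g(x+2)$. As $x$ varies, each part gets the index $i$ exactly $k_i$ times. If $f$ denotes either $v$ or the number of parts, then
\begin{equation}\label{dev}
|f(\beta_i^x)-p_if(\beta)|\leq4H .
\end{equation}
Indeed, the left side is at most $2+2e(\beta)$ when $n_\pi=1$, and at most $v(\beta)$ otherwise.

Write $[\beta]_l$ for the multiplicity of $l$ in $\beta$. Consider the polytope of all $z_{B,x}\geq0$ such that
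\[
\sum_xz_{B,x}=1\quad(B\in\mathcal B),\qquad
\sum_{B,x}z_{B,x}\,[\beta_i^x]_l=p_i\sum_B\,[\beta]_l\quad(1\leq i\leq5,\ l\in\lambda).
\]
It contains the point with all coordinates $1/k$. A vertex has at most $|\mathcal B|+5D$ non-zero coordinates. So at a vertex there are $T-1$ blocks $B$ for which some $z_{B,x}=1$. Choose these blocks, with the corresponding distributions. By the second family of equations, their parts of index $i$ are contained in $k_i\lambda$.

Let $\mu_i$ be what remains of $k_i\lambda$, and put $R=\bigcup\mu_i$, $V=v(R)$ and $E=20DH$. Exactly $5D$ blocks of $\mathcal B$ were not chosen, so the same equations and \eqref{dev} give
\[
|f(\mu_i)-p_if(R)|\leq E .
\]
Moreover, $R$ contains the parts of the $600D+1$ blocks outside $\mathcal B$, so $V\geq e(R)\geq30E$. Note also that $n_R=V-e(R)$.

We check the conditions of Lemma~\ref{assemble}. Let $J$ consist of the two indices in $\{1,2,3\}$ with the smallest $v(\mu_i)$. Then
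\[
\tfrac13V\leq\tfrac25V-2E\leq V_J\leq\tfrac23V,
\]
which gives (1). For every $i$ we have $m_{\mu_i}\leq p(2V-e(R))+2E\leq\frac23V$, which gives (2). For $i,j\in J$ we have
\[
n_{\mu_i}\leq p(V-e(R))+E\leq pV-E\leq v(\mu_j),
\]
which gives (3). By Observation~\ref{obs}(4), the types $\mu_1,\dots,\mu_5$ therefore realize the part of $\sigma$ outside the chosen blocks. Combining this with the realizations of the blocks completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmC}(3)}]
Take $A=16000$. Let $\sigma\in S_n$ satisfy $w(\sigma)=kv+2T$ with $T\in\mathbb Z$. By Proposition~\ref{base} we may assume that $T\geq2$. Form $\tilde\sigma$ by adding to $\sigma$ a cycle of length $1210D+1$ on new points. Then $m_{\tilde\sigma}\leq k\rho-A'\sqrt v$, so $\tilde\sigma\in\p(k\lambda)$ by Proposition~\ref{cycles}. By Theorem~\ref{criterion}, $(k\lambda,\tilde\sigma)$ splits into $T+605D+1$ blocks. Discard the block which contains the new cycle, and apply Proposition~\ref{transfer}.
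\end{proof}

\begin{remark}\label{log}
The difference $k\rho-n(k,\lambda)$ is unbounded. Take $\lambda=(12,12^2,\dots,12^D)$. The pieces $(12^i,12^i)$ and Proposition~\ref{rho} give $3\rho\geq2v+2D$. On the other hand, every admissible piece of $3\lambda$ contains its largest part at least twice, so $\tau(3\lambda)\leq D$. Theorem~\ref{thmA} now gives $n(3,\lambda)\leq3\rho-\frac23D+1$, and $D$ has order $\log v$.
\end{remark}

\end{document}
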